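\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[The range of the Gaussian regime]{The range of the Gaussian regime for the spectrum of a random geometric graph on a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

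\begin{abstract}
Let $G$ be a compact simple Lie group of dimension $n$. Join two among $N$ Haar distributed points when their distance is at most $L$, and denote by $D$ the mean degree. For fixed $L$, Méliot expressed the largest adjacency eigenvalues of this graph in terms of the irreducible representations of $G$. We determine how fast $L$ can go to $0$ without destroying this description, at the precision of the gaps between eigenvalues.
\begin{enumerate}
\item If $n=3$, the description holds if and only if $NL^4\to\infty$.
\item For all the other groups, there is a sharp threshold at $D=b_n\log N$, where $b_n$ is given by a variational problem. In high dimension, it lies below the connectivity threshold.
\end{enumerate}
At the same thresholds, the principal eigenvector changes from flat to localised. We also compute the first order of the largest eigenvalues for all levels down to the Poissonian regime. The proofs hold on every compact homogeneous manifold of dimension $n\ge2$, $n\neq4$.
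\end{abstract}
\maketitle
\tableofcontents

\section{Random geometric graphs with a vanishing level}

Throughout, $X$ is a compact connected Riemannian manifold of dimension $n\ge2$ whose isometry group acts transitively, $d$ is its distance and $m$ is its normalised volume. The main example is a compact simple Lie group with a bi-invariant metric; its dimension is either $3$ or at least $8$. The letters $c,C$ denote positive constants which do not depend on $N$.

\subsection{The model and its two known regimes}
Let $\omega=(v_1,\dots,v_N)$ be independent points of law $m$. The random geometric graph of level $L$ connects $v_i$ to $v_j$ when $i\ne j$ and $d(v_i,v_j)\le L$. We denote by $A$ its adjacency matrix and by $c_0(N)\ge c_1(N)\ge\cdots$ the eigenvalues of $A$, and we set
\[p=m(B(x,L)),\qquad D=Np,\qquad \nu=\frac1N\sum_{i=1}^N\delta_{v_i}.\]
The notations $\la\cdot,\cdot\ra$ and $\|\cdot\|$ without index refer to $L^2(\nu)$. Let $p=c_0\ge c_1\ge\cdots$ be the positive eigenvalues of the operator on $L^2(m)$ with kernel $1_{d(x,y)\le L}$.

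Méliot \cite{Mel} studied two regimes. In the \emph{Gaussian} regime $L$ is fixed, and $c_i(N)/N\to c_i$ by \cite{KG}. On a simple group, he obtained one limiting eigenvalue for each dominant weight $\lambda$. It is an alternating sum of values of a Bessel function, and its multiplicity is the square $d_\lambda^2$ of the dimension of the representation. This gives the spectral radius and the spectral gap of the graph. In the \emph{Poissonian} regime $D$ has a finite positive limit, and he proved that the spectral measure converges.

We consider the whole range between these regimes, so we always assume that $L=L_N\to0$ and $\inf_N D>0$. Let $0=\gamma_0<\gamma_1\le\cdots$ be the eigenvalues of $-\Delta$ on $X$. On a group, these are the Casimir eigenvalues, each repeated $d_\lambda^2$ times, and the eigenspaces are spanned by matrix coefficients. By \cite[Theorem 1]{LM}, for each $i$,
\begin{equation}\label{eq:LM}
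Nc_i=D\,(1-\kappa\gamma_iL^2+O(L^4)),\qquad \kappa=\frac1{2(n+2)}.
\end{equation}
The representations are therefore seen at the scale $DL^2$, which motivates the following definition.

\begin{definition}
The sequence $(L_N)$ is \emph{Gaussian} if there is a deterministic sequence $a_N=o(D)$ such that, for every fixed $i\ge0$,
\[c_i(N)=Nc_i+a_N+o(DL^2)\quad\text{in probability.}\]
\end{definition}

In this case, the spectral radius and the spectral gap are equivalent to the values $Nc_0$ and $N(c_0-c_1)$ predicted by the Gaussian regime.

\subsection{Earlier work}
For graph \emph{Laplacians}, convergence of the low eigenvalues to the $\gamma_i$ is well understood \cite{BIK,GGHS}, even for bounded mean degree \cite{AV}; see \cite{AABR,DH} for related results. The adjacency matrix is a different problem. It is the opposite of the Laplacian plus a random potential, the degree, whose fluctuations $\sqrt D$ can be much larger than the gaps $DL^2$. Bounding this potential in sup norm requires $L\gg(\log N/N)^{1/(n+4)}$. Recent works on the adjacency matrix concern linear statistics in the Poissonian regime \cite{HNO} and spectral concentration in high dimension \cite{FZ}. To our knowledge, the range of Gaussian sequences has not been determined before.

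The closest phenomenon was found by Merkl and Wüthrich \cite{MW1,MW2}. For a Schrödinger operator with a scaled Poissonian potential, they showed that the first order of the principal eigenvalue is given by a variational problem, with a phase transition in dimension at least $4$. A transition at logarithmic degree also occurs for Erd\H os--Rényi graphs \cite{ADK}. Variational formulas for geometric graphs of logarithmic degree appear in \cite{MM}, and homogenisation of the eigenvalues of Anderson Hamiltonians with weaker disorder is proved in \cite{BFK}.

\subsection{Main results and outline}
We normalise the Lebesgue measure $dy$ of $\R^n$ so that the unit ball $B_1$ has mass $1$, and we set $k=1_{B_1}$ and $h(t)=t\log t-t+1$. For a density $\rho\ge0$ on $\R^n$, define
\[H(\rho)=\int h(\rho)\,dy,\qquad
\Theta(\rho)=\text{norm on $L^2(\R^n)$ of the kernel }\sqrt{\rho(y)}\,k(y-y')\sqrt{\rho(y')}.\]
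Thus $H(1)=0$ and $\Theta(1)=1$. We put $\Lambda_n(s)=\sup\{\Theta(\rho):H(\rho)\le s\}$ and, for $n\ge5$,
\[\frac1{b_n}=\inf\{H(\rho):\Theta(\rho)>1\}.\]

\begin{theorem}[Range of the Gaussian regime]\label{thm:main}~
\begin{enumerate}
\item If $n\le3$, then $(L_N)$ is Gaussian if and only if $NL^4\to\infty$.
\item If $n\ge5$, then $0<b_n<\infty$. The sequence $(L_N)$ is Gaussian if $\liminf D/\log N>b_n$, and it is not Gaussian if $\liminf D/\log N<b_n$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Eigenvectors]\label{thm:vec}~
\begin{enumerate}
\item Under the sufficient conditions of Theorem \ref{thm:main}, for each fixed $i$, the distance in $L^2(\nu)$ from any unit eigenvector for $c_i(N)$ to the $\gamma_i$-eigenspace of $-\Delta$ goes to $0$ in probability.
\item Suppose that $n\le3$ and $NL^4\to0$, or that $n\ge5$ and $\limsup D/\log N<b_n$. Then any unit eigenvector $\phi\ge0$ for $c_0(N)$ satisfies $\int\phi\,d\nu\to0$ in probability. In particular, it is asymptotically carried by $o(N)$ vertices.
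\end{enumerate}
\end{theorem}

\begin{theorem}[First order]\label{thm:first}
Let $n\ge2$ and fix $i\ge0$. If $D/\log N\to b\in(0,\infty]$, then $c_i(N)/D\to\Lambda_n(1/b)$ in probability. If $D/\log N\to0$, then $c_i(N)\sim\log N/\log(\frac{\log N}D)$ in probability.
\end{theorem}

Near the threshold in dimension $n\geq5$, the degrees fluctuate by $\sqrt{\log N}$, whereas Theorem \ref{thm:main} computes gaps of size $N^{-2/n+o(1)}$. Moreover $b_n\to0$ as $n\to\infty$ (Section \ref{sec:app}), while isolated vertices only disappear at $D\sim\log N$. So the Gaussian regime contains disconnected graphs in high dimension. We do not settle the boundary case $\liminf D/\log N=b_n$, nor the threshold in dimension $4$, which is not the dimension of any compact semisimple group.

Section \ref{sec:ingr} describes the sample at scale $L$, and Section \ref{sec:first} proves Theorem \ref{thm:first}. The core of the paper is Section \ref{sec:above}, which locates the edge of the spectrum without expanding $a_N$ in powers of $1/D$. We apply the resolvent to the constant function $1$ and move the spectral parameter towards the edge in $O(\log N)$ steps. If the resulting function is roughly constant, then the operator satisfies a Nash inequality. This gives a concentration estimate, which shows that the function is closer to a constant and allows the next step. Section \ref{sec:below} proves that the thresholds are optimal.

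\section{Ingredients from large deviations and potential theory}\label{sec:ingr}

We write $k_L(x,y)=p^{-1}1_{d(x,y)\le L}$ and
\[Tf(x)=\int k_L(x,y)f(y)\,d\nu(y),\qquad x\in X.\]
On $L^2(\nu)$ we have $T=(A+I)/D$, with eigenvalues $\theta_i=(c_i(N)+1)/D$. For $B\subset X$, we denote by $\theta(B)$ the largest eigenvalue of $T$ restricted to the vertices in $B$. An event is \emph{invariant} if it is stable under the isometries of $X$ and the permutations of the sample.

\subsection{Local limits of the sample}
A \emph{frame} is a linear isometry $e:\R^n\to \mathrm T_xX$. In the chart $y\mapsto\exp_x(Le(y))$, the distance $d/L$ and the density of $m/p$ converge to their Euclidean counterparts, locally uniformly in $y$ and uniformly in $e$. We denote by $\nu^e$ the measure $\nu/p$ read in this chart.

\begin{lemma}\label{lem:local}
Suppose that $D/\log N\to b\in(0,\infty]$. There are a constant $C_1\ge1$ and invariant events $\Omega_N$, with $\PP(\Omega_N)\to1$, such that:
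\begin{enumerate}
\item On $\Omega_N$, we have $T1\le C_1$ everywhere on $X$.
\item Any sequence of samples in $\Omega_N$ and of frames, with $N\to\infty$, has a subsequence along which $\nu^e$ converges vaguely to a measure $\rho\,dy$ with $H(\rho)\le1/b$. Along this subsequence, $\theta(B(x,rL))\to\Theta(\rho1_{B_r})$ for every $r>0$.
\end{enumerate}
\end{lemma}

We call such a density $\rho$ a \emph{local limit}.

\begin{proof}
For $f\in C_c(\R^n)$ and a fixed frame,
\[\EE\exp(D\nu^e(f))\le\exp\Big(D\int(\mathrm e^f-1)\,dy+o(D)\Big).\]
Hence, for $\eps>0$, the inequality
\begin{equation}\label{eq:ld}
\nu^e(f)\le\int(\mathrm e^f-1)\,dy+\frac1b+\eps
\end{equation}
fails with probability $o(1/N)$. Given $\eta,r>0$, there is a family of $O(L^{-n})=O(N)$ frames such that every chart is $\eta$-close on $B_r$ to the chart of one of them. Apply \eqref{eq:ld} to these frames, with $\eps/2$ and the function $\sup_{|y'|\le\eta}f(\cdot+y')$, for $\eta$ small. It follows that with high probability \eqref{eq:ld} holds for all frames at once. Taking $f\ge k$ gives (1).

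Fix a countable dense family in $C_c(\R^n)$. Let $\Omega_N$ be the event that (1) holds and that \eqref{eq:ld} holds, for all frames, for the first $j_N$ functions of the family with $\eps=1/j_N$, where $j_N\to\infty$ slowly enough. By (1), the measures $\nu^e$ are vaguely relatively compact. Any limit $\xi$ satisfies $\sup_{f\in C_c}(\xi(f)-\int(\mathrm e^f-1))\le1/b$. This supremum is the dual expression of the entropy: it equals $H(\rho)$ if $\xi=\rho\,dy$, and it is infinite if $\xi$ has no density.

Finally, the trace of the $2t$-th power of the restriction of $T$ to $B(x,rL)$ is the integral of an indicator function against $(\nu^e)^{\otimes2t}$. Since $\rho\,dy$ charges no sphere, it converges to the corresponding trace for $\rho1_{B_r}$, for each $t\ge1$. The spectral radii therefore converge too.
\end{proof}

\subsection{Subcritical densities}
Write $V=\rho-1=V_1+V_2$, with $V_1=V1_{V\le1}$. From the shape of $h$,
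\begin{equation}\label{eq:V}
\|V_1\|_2^2+\|V_2\|_1\le4H(\rho).
\end{equation}
Let $g=\sum_{t\ge1}k^{*t}$. We have $\|k^{*t}\|_1=1$ and $\|k^{*t}\|_\infty\le Ct^{-n/2}$. By interpolation,
\begin{equation}\label{eq:g}
g\in L^q(\R^n)\quad\text{for all }q\in[7/4,\infty],\text{ if }n\ge5.
\end{equation}

\begin{lemma}\label{lem:sub}
If $n\ge5$, then $0<b_n<\infty$, and $\Theta(\rho1_{B_r})<1$ whenever $H(\rho)<1/b_n$ and $r<\infty$. In any dimension, $\Theta(1_{B_r})<1$.
\end{lemma}

\begin{proof}
The density $1+2^{n+1}1_{B_{1/2}}$ has finite entropy and $\Theta\ge2$, so $b_n>0$. If $H(\rho)$ is small enough, then $\|g*|V|\|_\infty\le1/3$ by \eqref{eq:V} and \eqref{eq:g}. The equation $u=1+g*(Vu)$ then has a solution with $|u-1|\le1/2$. It satisfies $k*(\rho u)=u$, so $\Theta(\rho)\le1$ by the Schur test. Hence $b_n<\infty$.

If $\Theta(\rho1_{B_r})\ge1$, then $\Theta(\rho(1+\eps1_{B_r}))>1$ for all $\eps>0$, and $\eps\to0$ gives $H(\rho)\ge1/b_n$. The last claim holds because the operator is compact and $|\widehat k|<1$ almost everywhere.
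\end{proof}

\begin{proposition}\label{prop:liouville}
Let $n\ge5$, $0\le s<1/b_n$ and $z_0\ge1$. There is a constant $C_0$ with the following property. Suppose that $H(\rho)\le s$, $z\in[1,z_0]$, $a\ge0$, and that $u\ge0$ is a bounded solution of
\[zu=k*(\rho u)+a.\]
Then there is a number $u_\infty\ge0$ such that $\|u\|_\infty\le C_0u_\infty$ and $\|u-u_\infty\|_{14}\le C_0u_\infty$. Moreover, the solutions with $\|u\|_\infty\le1$ are uniformly equicontinuous.
\end{proposition}

\begin{proof}
The densities with $H\le s$ are uniformly integrable on sets of bounded measure, which gives the equicontinuity. Let $g_z=\sum_{t\ge1}z^{-t}k^{*t}\le g$. The function $f=u-g_z*(Vu)$ is bounded and solves $zf=k*f+a$. So it is a constant $u_\infty$, with $(z-1)u_\infty=a$. For $z>1$ this follows by iteration. For $z=1$, iteration gives $a=0$, and bounded harmonic functions of the random walk with step $k$ are constant. By Young's inequality $L^{7/4}*L^2\subset L^{14}$, together with \eqref{eq:V} and \eqref{eq:g},
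\[\|u-u_\infty\|_{14}\le C\|u\|_\infty.\]
In particular $u_\infty\ge0$.

It remains to bound $\|u\|_\infty$ by a multiple of $u_\infty$. If this fails, there are solutions with $\|u\|_\infty=1$, $u(0)\ge1/2$ and $u_\infty\to0$. Along a subsequence they converge locally uniformly, the parameters $z$ converge, and the densities converge weakly in $L^1_{\rm loc}$. The limits satisfy
\[H(\rho)\le s,\qquad zu=k*(\rho u),\qquad u(0)\ge\tfrac12,\qquad u\in L^{14}\cap L^\infty.\]
The first part of the proof then gives $u=g_z*(V_1u)+g_z*(V_2u)$. The second term is in $L^2\cap L^\infty$. If $u\in L^q$ with $q\ge2$, the first term is in $L^{q'}$ with $1/q'=1/q+1/14$. After six steps, we obtain $u\in L^2$.

Thus $f=u\sqrt\rho$ is an $L^2$ eigenfunction of the kernel defining $\Theta(\rho)$, with eigenvalue $z\ge1$, and it does not vanish identically on $B_1$. Testing on $f$ shows that $\Theta(\rho(1+\eps1_{B_1}))>1$ for every $\eps>0$. This contradicts $s<1/b_n$.
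\end{proof}

\section{Asymptotics of the spectral radius}\label{sec:first}

\begin{proof}[Proof of Theorem \ref{thm:first}]
Suppose first that $b>0$. Let $\phi\ge0$ be a unit eigenvector for $\theta_0$, and let $\phi_x=\phi1_{B(x,rL)}$. With $o\in X$ arbitrary,
\[\int\|\phi_x\|^2dm(x)=m(B(o,rL)),\qquad\int\la\phi_x,T\phi_x\ra\,dm(x)\ge\theta_0\,m(B(o,(r-1)L)).\]
So $\theta(B(x,rL))\ge((1-1/r)^n+o(1))\,\theta_0$ for some $x$. Lemma \ref{lem:local} and $r\to\infty$ give $\theta_0\le\Lambda_n(1/b)+o(1)$ on $\Omega_N$.

For the lower bound, note that $\theta_i$ is at least the minimum of $\theta(B)$ over any $i+1$ balls $B$ at mutual distances larger than $L$. If $b=\infty$, every local limit equals $1$, and we conclude since $\Theta(1_{B_r})\to1$ as $r\to\infty$.

If $b<\infty$, fix $\rho$ with $H(\rho)\le1/b$, numbers $r>0$ and $t\in(0,1)$, and a partition of $B_r$ into small cells $Q$. With high probability, the sample contains a Poisson process of intensity $(1-t)Nm$. In a given frame, this process has at least $(1-t)D\int_Q\rho$ points in every cell $Q$ with probability at least
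\[\exp(-(1-t)DH(\rho)-o(D))\ge N^{-1+t-o(1)},\]
by Stirling's formula and the convexity of $h$. There is room in $X$ for $N^{1-o(1)}$ well separated balls of radius $rL$. By independence, with high probability, $i+1$ of them have this property. In such a ball, keep only the required number of points in each cell, and use test functions that are constant on the cells. This gives $\theta(B)\ge(1-t)\Theta(\rho1_{B_r})-t$ if the partition is fine enough, because the step approximations of $k(y-y')$ converge in $L^2(B_r^2,\rho\otimes\rho)$. We let $t\to0$ and $r\to\infty$.

The case $b=0$ is the classical computation of the maximal degree and of the clique number \cite[Chapter 6]{Pen}. Let $K_N=\log N/\log(\frac{\log N}D)$. A ball of mass comparable to $p$ contains at least $\alpha K_N$ points with probability $N^{-\alpha+o(1)}$. So the maximal degree is at most $(1+o(1))K_N$. Using a Poisson process as above and balls of radius $L/2$, we also find $i+1$ separated cliques of size $(1-o(1))K_N$.
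\end{proof}

\section{Asymptotics of the spectrum above the threshold}\label{sec:above}

We prove here the sufficient conditions of Theorem \ref{thm:main}, and Theorem \ref{thm:vec}(1). One can always take for $a_N$ a median of $c_0(N)-D$, so it is enough to argue along subsequences. We therefore assume that
\begin{itemize}
\item either $n\le3$ and $NL^4\to\infty$; then $D\ge N^{1/4}$ for large $N$, and we set $b=\infty$;
\item or $n\ge5$ and $D/\log N\to b\in(b_n,\infty]$.
\end{itemize}
By Theorem \ref{thm:first}, we may shrink $\Omega_N$ so that $\theta_0=1+o(1)$ uniformly on it. All samples in this section belong to $\Omega_N$, and $N$ is large. By Lemmas \ref{lem:local} and \ref{lem:sub}, for each $r$ there is $\eta(r)>0$ such that
\begin{equation}\label{eq:localgap}
\theta(B(x,rL))\le\theta_0-\eta(r)\qquad\text{for all }x\in X.
\end{equation}
A large fixed number $R$ will be chosen below. The constants $c,C$ never depend on it, although the lower bound on $N$ may.

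\subsection{The landscape function}
Set $z_0=20C_1$. For $z\in(\theta_0,z_0]$, let
\[u_z=\sum_{t\ge0}z^{-t-1}T^t1,\qquad\text{so that } zu_z=Tu_z+1\text{ on }X.\]
On the vertices, $u_z=(z-T)^{-1}1$. This is the landscape function of \cite{FM}. The matrix $(z-T)^{-1}$ has non-negative entries, and pairing with a non-negative principal eigenvector gives $z-\theta_0\ge1/\sup u_z$.

Given a normalisation $U>0$, we write $w=u_z/U$ and $\pi=w^2\nu$. For a function $\psi$ on the vertices, expanding the square gives the ground state representation
\begin{equation}\label{eq:gs}
\begin{split}
\cE(\psi)&:=\la w\psi,(z-T)(w\psi)\ra\\
&=\frac12\iint k_L(x,y)w(x)w(y)(\psi(x)-\psi(y))^2\,d\nu\,d\nu+\frac1U\int w\psi^2\,d\nu.
\end{split}
\end{equation}

The sample may have holes, so we cannot ask for a pointwise lower bound on $w$. Call $x\in X$ \emph{bad} if $\nu(B(x,L/4))<4^{-n}p/2$, or if $w<1/8$ at some vertex of $B(x,L/4)$. Given constants $C_2$ and $M$, we say that the pair $(z,U)$ is \emph{regular} for the sample if:
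\begin{itemize}
\item $z\in(\theta_0,z_0]$ and $w\le C_2$ on $X$;
\item no ball of radius $10(M+1)L$ contains $M+1$ bad points at mutual distances at least $L$.
\end{itemize}
For $R\ge1$, we set $T_Rf(x)=m(B(x,RL))^{-1}\int_{B(x,RL)}f\,d\nu$. Thus $T_1=T$.

\begin{lemma}\label{lem:regular}
There are constants $C_2$, $M$ and $R_0$ such that a pair with $z\in(\theta_0,z_0]$ is regular in each of the following cases:
\begin{enumerate}
\item $n\le3$, and $1/2\le w\le2$ at all the vertices;
\item $n\ge5$, $R\ge R_0$ is fixed, and $1/2\le T_Rw\le2$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the first case there is no bad point, since all local limits equal $1$. The equation $zw=Tw+1/U$ gives $1/U\le2z$, and then $w\le4C_1+2$ on $X$.

In the second case, consider a sequence of samples and frames with local limit $\rho$, and uniformly bounded positive multiples $\widetilde w$ of the functions $u_z$. They satisfy $z\widetilde w=T\widetilde w+a$ with $a$ bounded. Along a subsequence, $z$ and $a$ converge, and $\widetilde w\nu^e$ converges vaguely to a measure with a density. Hence $T\widetilde w$ and $\widetilde w$ converge locally uniformly in the chart. The limit $u$ of $\widetilde w$ solves the equation of Proposition \ref{prop:liouville}, with $s=1/b$. Since $|u\rho-u_\infty|\le|u-u_\infty|+C_0u_\infty|V|$, at the centre $x$ of the frame we have
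\[\lim T_R\widetilde w(x)=R^{-n}\int_{B_R}u\rho\,dy=u_\infty\,(1+O(R^{-n/14})).\]
We choose $R_0$ so that this lies in $[u_\infty/2,2u_\infty]$ for $R\ge R_0$.

Take first $\widetilde w=w/\sup w$, and frames centred at points where $\widetilde w\ge1/2$. Then $u_\infty\ge1/(2C_0)$, so $\lim T_R\widetilde w(x)\ge1/(4C_0)$. But $T_R\widetilde w\le2/\sup w$. Hence $\sup w\le C_2:=9C_0$ for large $N$.

We may now take $\widetilde w=w$ and arbitrary frames, and then $u_\infty\in[1/4,4]$. A limit $y$ of bad points satisfies $\int_{B(y,1/4)}\rho\le4^{-n}/2$ or $\min_{B(y,1/4)}u\le1/8$. By the convexity of $h$ and the equicontinuity of $u$, the integral of $h(\rho)+|u-u_\infty|^{14}$ over $B(y,1/2)$ is then at least a fixed $c>0$. Its integral over $\R^n$ is at most $1/b+(4C_0)^{14}$. So there is a constant $M$ which bounds the size of every $1$-separated set of such points in $\R^n$. The second condition of regularity follows by contradiction.
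\end{proof}

\subsection{Functional inequalities}
We fix $C_2$ and $M$ as in Lemma \ref{lem:regular}. The next lemma compares $\cE$ with the Dirichlet form of $X$. The bad regions are handled with \eqref{eq:localgap}.

\begin{lemma}\label{lem:smooth}
Let $(z,U)$ be regular. For every function $\psi$ on the vertices, there is a Lipschitz function $\Phi$ on $X$ such that $\int|\Phi|\,dm\le C\int|\psi|\,d\pi$ and
\begin{equation}\label{eq:smooth}
L^2\int|\nabla\Phi|^2dm+\iint k_L(x,y)(\psi(y)-\Phi(x))^2\,d\pi(y)\,dm(x)\le C\cE(\psi).
\end{equation}
\end{lemma}

\begin{proof}
Let $r=M+1$ and $x\in X$. Among the points at distances $0,L,\dots,ML$ from $x$ on a geodesic, one is not bad. Hence $\pi(B(x,rL))\ge cp$. Also $\nu(B(x,10rL))\le Cp$. Denote by $\cE_x$ the last expression in \eqref{eq:gs}, with all integrals restricted to $B(x,10rL)$.

One of the $M+1$ annuli $Z=\{s\le d(x,\cdot)/L\le s+5\}$, with $s=2r+6j$ and $0\le j\le M$, contains no bad point. Cover it with a bounded number of balls of radius $L/4$ centred in $Z$. Each of them has $\nu$-mass at least $cp$, and $w\ge1/8$ on its vertices. The vertices of two intersecting balls are all adjacent, and the intersection graph is connected because $n\ge2$. Let $\bar\psi$ be the $\nu$-mean of $\psi$ on one of the balls. Chaining from this ball gives
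\[\int_Z(\psi-\bar\psi)^2d\nu\le C\cE_x,\]
and the last term of \eqref{eq:gs} gives $p\bar\psi^2/U\le C\cE_x$.

Put $\zeta=(\psi-\bar\psi)1_{B(x,(s+2)L)}$. The edges leaving this ball have both ends in $Z$, so the two bounds above yield $\cE(\zeta)\le C\cE_x$. By \eqref{eq:localgap}, $\cE(\zeta)\ge\eta(10r)\|w\zeta\|^2$. Therefore
\begin{equation}\label{eq:poincare}
\int_{B(x,2rL)}(\psi-\bar\psi)^2\,d\pi\le C\cE_x.
\end{equation}
Let $\Phi(x)$ be the mean of $\psi$ for the measure $\min(1,(2-d(x,\cdot)/(rL))_+)\,\pi$, whose mass is comparable to $p$. The $L^1$ bound follows from Fubini's theorem. By \eqref{eq:poincare} and the Cauchy--Schwarz inequality,
\[(\Phi(x)-\bar\psi)^2+L^2|\nabla\Phi(x)|^2\le C\cE_x/p\]
for almost every $x$. Since $\int\cE_x\,dm(x)\le Cp\,\cE(\psi)$, integrating this bound and \eqref{eq:poincare} proves \eqref{eq:smooth}.
\end{proof}

We have $\int k_L(x,y)\,dm(x)=1$ and $\int k_L(x,y)\,d\pi(y)\le C$. So \eqref{eq:smooth} implies, for every continuous $f$,
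\begin{equation}\label{eq:transfer}
\|w(\psi-f)\|^2\le C\cE(\psi)+C\int(\Phi-f)^2dm+C\sup_{d(x,y)\le L}(f(x)-f(y))^2.
\end{equation}
The size of the fluctuations will be measured by the number $\sigma$ defined by
\[\sigma^2=\frac{R^{4-n}}D\quad\text{if }n\ge5,\qquad\qquad\sigma^2=\frac{U^{2-n/2}}D\quad\text{if }n\le3.\]

\begin{lemma}\label{lem:green}
Let $(z,U)$ be regular with $U\le2L^{-2}$, let $R\ge1$ be fixed, and let $f=1_{B(x,RL)}/m(B(x,RL))$. Then $\|(z-T)^{-1}f\|^2\le CN\sigma^2$.
\end{lemma}

\begin{proof}
We follow Nash's argument \cite{Nash}. His inequality on $X$ reads $\|\Phi\|_2^2\le Cs^2\|\nabla\Phi\|_2^2+Cs^{-n}\|\Phi\|_1^2$ for $0<s\le1$. Together with Lemma \ref{lem:smooth} and \eqref{eq:transfer}, it gives, for any $\phi=w\psi$ and $1\le\ell\le1/L$,
\[\|\phi\|^2\le C\ell^2\la\phi,(z-T)\phi\ra+\frac C{p\,\ell^n}\la w,|\phi|\ra^2.\]
Let $f_t=\mathrm e^{-t(z-T)}f\ge0$ and $Y(t)=p\|f_t\|^2$. Since $(z-T)w\ge0$, we have $\la w,f_t\ra\le\la w,f\ra\le C$. Thus, for some constant $C_3$,
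\[Y\le-C\ell^2Y'+C_3\ell^{-n},\qquad Y(0)\le C_3R^{-n}.\]
The function $Y$ is non-increasing. As long as $Y\ge2C_3L^n$, we may take $\ell^n=2C_3/Y$, and we get $Y'\le-cY^{1+2/n}$. Hence $Y(t)\le C(R^2+t)^{-n/2}$ for $t\le U$. For $t\ge U$, the bound $z-\theta_0\ge1/(C_2U)$ gives $Y(t)\le Y(U)\,\mathrm e^{-c(t-U)/U}$. Consequently,
\[\|(z-T)^{-1}f\|^2=4\int_0^\infty t\,\|f_t\|^2dt\le\frac Cp\int_0^U\frac{t\,dt}{(R^2+t)^{n/2}}\le CN\sigma^2.\qedhere\]
\end{proof}

\subsection{Concentration}
We use the following form of Talagrand's convex distance inequality \cite[Theorem 4.1.1]{Tal}. Let $\cA,\cB$ be events in a product probability space. Suppose that for each $\omega\in\cB$ there are weights $\alpha_i\ge0$ with $\sum\alpha_i^2\le1$, such that $\sum_{i:\omega_i\ne\omega'_i}\alpha_i\ge t$ for all $\omega'\in\cA$. Then $\PP(\cA)\PP(\cB)\le\mathrm e^{-t^2/4}$. With this inequality we only need to compare regular samples with each other.

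\begin{proposition}\label{prop:conc}
Let $(z,U)$ be deterministic, with $U\le2L^{-2}$. Suppose that this pair is regular on an invariant event $\cG\subset\Omega_N$ with $\PP(\cG)\ge1/2$. Let $U'$ be a median of $T_Ru_z(v_1)$ given $\cG$. Then, for all $t>0$,
\[\PP\big(\cG,\ |T_Ru_z(v_1)-U'|\ge tU\big)\le8\,\mathrm e^{-ct^2/\sigma^2}.\]
The same holds for $u_z(v_1)$ and its conditional median, with $R=1$ in $\sigma$.
\end{proposition}

\begin{proof}
By invariance, we may condition on $v_1=x$ for a fixed $x$. The law of the sample is still a product measure. With $f$ as in Lemma \ref{lem:green}, the variable under study is $F(\omega)=\int fu_z\,d\nu$.

Let $\omega,\omega'\in\cG$ have landscape functions $u,u'$, and let $S$ be the set of indices at which they differ. We work on the vertices of $\omega$, with the operator $T$ of $\omega$. The vertices outside $S$ also belong to $\omega'$, so $T(u'1_{S^c})\le zu'-1$. Hence
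\[(z-T)(u-u'1_{S^c})\le zu'1_S\le z_0C_2U\,1_S.\]
Since the resolvent is symmetric with non-negative entries,
\[F(\omega)-F(\omega')\le\la f,u-u'1_{S^c}\ra\le\sum_{i\in S}\frac{z_0C_2U}N\,\big((z-T)^{-1}f\big)(v_i).\]
The summands depend only on $\omega$. By Lemma \ref{lem:green}, the sum of their squares over all $i\le N$ is at most $CU^2\sigma^2$. We apply Talagrand's inequality to $\cG\cap\{F\le a\}$ and $\cG\cap\{F\ge a+tU\}$, with $a=U'$ and then $a=U'-tU$. The last claim follows from $u_z=(T_1u_z+1)/z$.
\end{proof}

\subsection{Descent to the edge of the spectrum}

\begin{proposition}\label{prop:descent}
There are deterministic $z$, $U\in[L^{-2},2L^{-2}]$ and $U'\asymp U$ such that $(z,U)$ is regular with high probability, and $\|u_z/U'-1\|\to0$ in probability.
\end{proposition}

\begin{proof}
If $n\le3$, let $\bar u$ be the restriction of $u$ to the vertices. If $n\ge5$, let $\bar u=T_Ru$ on $X$, with $R$ large. We construct deterministic numbers $z_j,U_j$ and decreasing invariant events $\cG_j$ such that, with $u_j=u_{z_j}$,
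\begin{equation}\label{eq:ind}
z_j>\theta_0\quad\text{and}\quad|\bar u_j/U_j-1|\le1/10\qquad\text{on }\cG_j.
\end{equation}
By Lemma \ref{lem:regular}, $(z_j,U_j)$ is then regular on $\cG_j$. We stop at the first index $J$ such that $U_J\ge L^{-2}$. The total probability discarded will be $o(1)$, so that Proposition \ref{prop:conc} applies at each step.

We start from $z_0=20C_1$, $U_0=1/z_0$ and $\cG_0=\Omega_N$. Then $1\le u_0/U_0\le20/19$. Moreover $T_R1=1+O(R^{-n/2})$, by Lemma \ref{lem:local} and \eqref{eq:V}. So \eqref{eq:ind} holds for $j=0$.

\smallskip
\emph{One step.} Let $\eps=1/(10C_2)$ and $z_{j+1}=z_j-\eps/U_j$. On $\cG_j$ we have $(z_{j+1}-T)u_j\ge9/10$. Hence $z_{j+1}>\theta_0$, and $u_j\le u_{j+1}\le\frac{10}9u_j$ at the vertices. By Lemma \ref{lem:regular}, the pair $(z_{j+1},U_j)$ is regular on $\cG_j$. We let $U_{j+1}$ be a median of $\bar u_{j+1}(v_1)$ given $\cG_j$; it lies in $[0.9\,U_j,1.3\,U_j]$. The resolvent identity reads
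\begin{equation}\label{eq:res}
u_{j+1}=u_j+\frac\eps{U_j}(z_j-T)^{-1}u_{j+1}.
\end{equation}
Since $\int T_Ru\,dm=\int u\,d\nu$, we have $\int u_j\,d\nu\in[0.9\,U_j,1.1\,U_j]$ in both cases. Thus
\[\int u_{j+1}\,d\nu=\int u_j\,d\nu+\frac\eps{U_j}\la u_j,u_{j+1}\ra\ge\Big(1+\frac\eps2\Big)\int u_j\,d\nu.\]
If \eqref{eq:ind} holds up to the index $j$, it follows that
\begin{equation}\label{eq:geom}
U_i\le2\,(1+\eps/2)^{i-j}\,U_j\qquad\text{for }i\le j.
\end{equation}
In particular there are $O(\log N)$ steps. It remains to define $\cG_{j+1}$ and to recover \eqref{eq:ind}.

\smallskip
\emph{The case $n\ge5$.} Let $\cG_{j+1}$ be the part of $\cG_j$ on which $|\bar u_{j+1}-U_{j+1}|\le U_j/50$ at all the vertices. By Proposition \ref{prop:conc}, we discard a probability at most $8N\exp(-cDR^{n-4})$. Since $D\ge b_n\log N$, this is less than $1/N$ if $R$ is large enough. By regularity, every $x\in X$ is within distance $(M+1)L$ of a vertex $v$. The symmetric difference of $B(x,RL)$ and $B(v,RL)$ is covered by $CR^{n-1}$ balls of radius $L$, so $|\bar u_{j+1}(x)-\bar u_{j+1}(v)|\le CU_j/R$. For $R$ large, \eqref{eq:ind} follows at the index $j+1$.

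\smallskip
\emph{The case $n\le3$.} Here a union bound would lose a factor $\log N$. Let $\sigma_j$ be the value of $\sigma$ for $U=U_j$, and let $\ell_j=L\sqrt{U_j}\le1$. Then $\sigma_j^2\asymp\ell_j^{4-n}/(NL^4)$. With \eqref{eq:geom}, this gives
\begin{equation}\label{eq:sum}
\sigma_j^2\le\ell_j,\qquad\sum_{i\le j}\sqrt{\sigma_i}\le C(NL^4)^{-1/4}=o(1).
\end{equation}
Put $\zeta=u_{j+1}/U_{j+1}-1$, so that $|\zeta|\le1$ at the vertices. Let $W$ be the set of vertices where $|\zeta|>\sqrt{\sigma_j}$, and let $\cG_{j+1}=\cG_j\cap\{\nu(W)\le\sigma_j^{12}\}$. By Proposition \ref{prop:conc} and Markov's inequality, we discard a probability at most $8\sigma_j^{-12}\mathrm e^{-c/\sigma_j}\le\sigma_j$. The sum of these probabilities is $o(1)$ by \eqref{eq:sum}.

Write $G=(z_j-T)^{-1}$ and $\eps'=\eps U_{j+1}/U_j$. By \eqref{eq:res},
\[u_{j+1}=(1+\eps')u_j+\eps'G\zeta,\qquad|G\zeta|\le\sqrt{\sigma_j}\,u_j+G1_W.\]
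At a vertex $x$, Lemma \ref{lem:green} gives, on $\cG_{j+1}$,
\[z_j\,G1_W(x)=1_W(x)+\la Gk_L(x,\cdot),1_W\ra\le1_W(x)+C\sqrt N\sigma_j^7.\]
We have $\sqrt N\sigma_j\asymp U_j\ell_j^{-n/2}\le U_j\sigma_j^{-3}$, so the second term is at most $C\sigma_jU_j$. If $W$ is not empty, then $N\ge\sigma_j^{-12}$, so $U_j^{2-n/2}=D\sigma_j^2\ge N^{1/4}\sigma_j^2\ge1/\sigma_j$, whence $U_j\ge1/\sigma_j$. So the first term is at most $\sigma_jU_j$. Therefore
\[|u_{j+1}/u_j-(1+\eps')|\le C\sqrt{\sigma_j}\]
at all the vertices. Multiplying these estimates over the steps and using \eqref{eq:sum}, we see that the ratio of any two values of $u_{j+1}$ at vertices is at most $20/19+o(1)$. Some vertex lies outside $W$, so \eqref{eq:ind} holds at the index $j+1$.

\smallskip
\emph{Conclusion.} Take $(z,U)=(z_J,U_J)$ and apply Proposition \ref{prop:conc} to $u_z(v_1)$ on $\cG_J$, with $R=1$. In both cases $\sigma\to0$. Since $u_z/U$ is bounded and the vertices are exchangeable, $\|u_z-U'\|/U\to0$ in probability. Finally $U'\asymp U$, because $\int u_z\,d\nu\asymp U$.
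\end{proof}

\subsection{Convergence of the eigenvalues and of the eigenvectors}
We replace $U$ by $U'$. This multiplies $w$, $\pi$ and $\cE$ by factors bounded above and below, so Lemma \ref{lem:smooth} and \eqref{eq:transfer} remain true. For each rational $\eps\in(0,1/4)$, fix a Voronoi partition of $X$ into cells $Q$ of diameter at most $\eps L$ and of mass at least $c_\eps p$. Passing to a subsequence, we may assume that $1/(UL^2)\to\alpha\in(0,\infty)$ and that, almost surely:
\begin{itemize}
\item $w\le C$ and Lemma \ref{lem:smooth} applies for large $N$, and $\|w-1\|\to0$;
\item $\sum_Q|\nu(Q)-m(Q)|\to0$ for each $\eps$, and in particular $\nu\to m$ weakly;
\item for every finite sum $f$ of eigenfunctions of $\Delta$,
\[\frac1{2L^2}\iint k_L(x,y)(f(x)-f(y))^2\,d\nu\,d\nu\to\kappa\int|\nabla f|^2dm.\]
\end{itemize}
Indeed, the last two limits hold in probability by variance bounds. The variable $\nu(Q)/m(Q)$ has variance $O(1/D)$. Given $v_1$, the inner integral at $x=v_1$, divided by $2L^2$, has mean $\kappa|\nabla f(v_1)|^2+o(1)$ and variance $O(1/D)$. The rest of the argument is deterministic.

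For $f$ as above, $L^{-2}\cE(f)\to\int(\kappa|\nabla f|^2+\alpha f^2)\,dm$ and $\|wf\|^2\to\int f^2dm$. The min-max principle gives
\begin{equation}\label{eq:upper}
\limsup L^{-2}(z-\theta_i)\le\alpha+\kappa\gamma_i.
\end{equation}

\begin{lemma}\label{lem:liminf}
Consider a sequence $\phi=w\psi$ with $\|\phi\|=1$ and $\cE(\psi)=O(L^2)$. Along a subsequence, there is $\Psi\in H^1(X)$ such that
\begin{align}
\limsup\|\phi-f\|&\le C\|\Psi-f\|_{L^2(m)}\quad\text{for every continuous }f,\label{eq:strong}\\
\liminf L^{-2}\cE(\psi)&\ge\alpha+\kappa\int|\nabla\Psi|^2dm.\label{eq:liminf}
\end{align}
\end{lemma}

\begin{proof}
The functions $\Phi$ of Lemma \ref{lem:smooth} are bounded in $H^1(X)$. So a subsequence converges in $L^2(m)$ to some $\Psi\in H^1(X)$, and \eqref{eq:transfer} gives \eqref{eq:strong}. Property \eqref{eq:strong} implies that scalar products pass to the limit; in particular $\int\Psi^2dm=1$. From $\int w\psi^2d\nu\ge2\la\phi,f\ra-\int wf^2d\nu$ with $f$ close to $\Psi$, we get $\liminf\int w\psi^2d\nu\ge1$. This accounts for the term $\alpha$ in \eqref{eq:liminf}.

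Fix $\eps$, and let $\nu^*$ be the restriction of $\nu$ to $\{w\ge1-\eps\}$. Let $X^*$ be the union of the cells with $\nu^*(Q)\ge(1-\eps)m(Q)$; then $m(X^*)\to1$. Define $\widehat\psi$ as the $\nu^*$-mean of $\psi$ on each cell of $X^*$, and as $\Phi$ elsewhere. By \eqref{eq:smooth}, $\int(\widehat\psi-\Phi)^2dm\le C_\eps L^2$. Consider the quadratic form
\[\cD(f)=\frac1{2p}\iint_{d(x,y)\le(1-2\eps)L}(f(x)-f(y))^2\,dm\,dm,\]
and let $\cD^*$ be the same integral restricted to $X^*\times X^*$. Integration along geodesics gives $\cD(\Phi)\le CL^2\int|\nabla\Phi|^2dm$, so $\cD(\widehat\psi)\le C_\eps L^2$.

If two cells contribute to $\cD$, their vertices are all adjacent. By Jensen's inequality, the first term of \eqref{eq:gs} is thus at least $(1-\eps)^4\cD^*(\widehat\psi)$. For smooth $f$ we have $(\cD-\cD^*)(f)=o(L^2)$, so the Cauchy--Schwarz inequality yields
\[\cD^*(\widehat\psi)\ge2\cD^*(\widehat\psi,f)-\cD(f)=2\cD(\widehat\psi,f)-\cD(f)+o(L^2).\]
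By Taylor's formula, $p^{-1}\int_{B(x,(1-2\eps)L)}(f(x)-f(y))\,dm(y)$ equals $-(1-2\eps)^{n+2}\kappa L^2\Delta f(x)+o(L^2)$, uniformly in $x$. Since $\widehat\psi\to\Psi$ in $L^2(m)$, we obtain
\[\liminf L^{-2}\cD^*(\widehat\psi)\ge(1-2\eps)^{n+2}\kappa\int(2\nabla\Psi\cdot\nabla f-|\nabla f|^2)\,dm.\]
We let $f\to\Psi$ in $H^1$ and $\eps\to0$.
\end{proof}

\begin{proof}[Proof of the sufficient conditions of Theorem \ref{thm:main}, and of Theorem \ref{thm:vec}(1)]
Take orthonormal eigenvectors $\phi_0,\dots,\phi_i$ for $\theta_0,\dots,\theta_i$. By \eqref{eq:upper}, Lemma \ref{lem:liminf} applies to them. It gives orthonormal limits $\Psi_0,\dots,\Psi_i$ with $\int|\nabla\Psi_l|^2dm\le\gamma_l$. By induction on $l$, the function $\Psi_l$ is an eigenfunction of $-\Delta$ for $\gamma_l$. Then \eqref{eq:strong} proves the statement on eigenvectors, and \eqref{eq:upper} and \eqref{eq:liminf} give
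\[\theta_i=z-1/U-\kappa\gamma_iL^2+o(L^2).\]
By \eqref{eq:LM}, the sequence is Gaussian with $a_N=D(z-1/U-1)-1$, which is $o(D)$ since $\theta_0\to1$.
\end{proof}

\section{Asymptotics of the spectrum below the threshold}\label{sec:below}

We may again assume that $D/\log N\to b\in[0,\infty]$.

\subsection{Failure at first order}
Suppose that $b=0$, or that $n\ge5$ and $b<b_n$. By Theorem \ref{thm:first}, $c_0(N)\to\infty$ and $c_0(N)/D$ has a limit in $(1,\infty]$. So the sequence is not Gaussian. For a unit principal eigenvector $\phi$,
\[(c_0(N)-D)\int\phi\,d\nu=\la A1-D,\phi\ra\le\|A1-D\|,\]
and $\EE\|A1-D\|^2=O(D)$. Hence $\int\phi\,d\nu\to0$ if $\phi\ge0$. This completes the proofs for $n\ge5$. From now on, $n\le3$, $b>0$ and $L^2=O(N^{-1/2})$.

\subsection{Fluctuations of the edge in low dimension}
Add points $y_1,\dots,y_l$ in a set $B$, each with mass $1/N$, and let $\theta'$ be the new value of $\theta(B)$. For $f\ge0$ supported on the old vertices of $B$, extending $f$ by $Tf(y_j)/\theta'$ at $y_j$ gives
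\begin{equation}\label{eq:add}
\theta'\|f\|^2\ge\la f,Tf\ra+\frac1{N\theta'}\sum_{j=1}^l(Tf(y_j))^2.
\end{equation}
As in \cite{Cha}, we use perturbations of the sample that are statistically small. Let $B$ and $B^*$ be disjoint balls with the same radius. An \emph{$\eps$-transfer} moves each vertex of $B^*$, independently with probability $\eps$, to a uniform point of $B$. The new sample $\omega'$ consists of independent points with density $1+\eps(1_B-1_{B^*})$. Its likelihood ratio has second moment at most $\mathrm e^{N\eps^2}$. So for every event $\cA$,
\begin{equation}\label{eq:tilt}
\PP(\omega'\in\cA)^2\le\mathrm e^{N\eps^2}\,\PP(\cA),
\end{equation}
and the two laws are asymptotically equal in total variation if $N\eps^2\to0$.

\begin{lemma}\label{lem:raise}
Let $B$ be a small fixed ball and let $s_N\ge1/2$ be deterministic. If $\liminf\PP(\theta(B)\ge s_N)>0$, then $\liminf\PP(\theta(B)\ge s_N+KN^{-1/2})>0$ for every $K>0$.
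\end{lemma}

\begin{proof}
Let $\cA=\{\theta(B)\ge s_N,\ \sup T1_B\le C_1\}$ and $\cA'=\{\theta(B)\ge s_N+KN^{-1/2}\}$. Choose a unit eigenvector $\phi\ge0$ for $\theta(B)$, supported in $B$ and depending only on the set of vertices in $B$, and put $q=(T\phi)^2$. For $x,y\in B$ with $d(x,y)\le L$, we have $m(B\cap B(x,L)\cap B(y,L))\ge cp$. So on $\cA$,
\[\int_Bq\,dm\ge c\la\phi,T\phi\ra\ge2\beta\]
for a constant $\beta>0$. Let $\tau=(C_1+1)K\sqrt N$. By \eqref{eq:add}, adding points of $B$ with $\sum q(y_j)\ge\tau$ turns a sample of $\cA$ into one of $\cA'$. Write $\cA=\cA_1\cup\cA_2$, where $\int_Bq1_{q\le\tau}\,dm\ge\beta$ on $\cA_1$ and $\int_Bq1_{q>\tau}\,dm\ge\beta$ on $\cA_2$.

For $\cA_1$, perform an $\eps$-transfer with $\eps=20\tau/(\beta N)$, so that $N\eps^2$ is bounded. Condition on a sample of $\cA_1$ with $\nu(B^*)\ge m(B)/2$. The sum of $q1_{q\le\tau}$ over the moved points has mean at least $10\tau$, and its variance is at most $\tau$ times its mean. So it exceeds $\tau$ with probability at least $1/2$. By \eqref{eq:tilt}, $\PP(\cA_1)\le C\sqrt{\PP(\cA')}+o(1)$.

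For $\cA_2$, we add a single point. Let $\omega^-=(v_2,\dots,v_N)$, still with masses $1/N$, and define $\theta^-(B)$ and $q^-$ from $\omega^-$. Suppose that $\omega^-\in\cA$ and $v_1\in B$, so that $\theta(B)\le C_1+1$. Restricting $\phi$ to $\omega^-$ shows that $\theta^-(B)\ge\theta(B)(1-2\phi(v_1)^2/N)$. With \eqref{eq:add}, this gives $q^-(v_1)\le C\phi(v_1)^2$. Integrating over $v_1$ and using exchangeability,
\[\beta\,\PP(\omega^-\in\cA_2)\le\EE\big[q^-(v_1);\ \omega^-\in\cA,\ v_1\in B,\ \omega\in\cA'\big]\le C\,\EE[\phi(v_1)^2;\cA']=C\,\PP(\cA').\]
Finally, $\PP(\omega^-\in\cA_2)\ge\PP(\cA_2,\,v_1\notin B)=\EE[\nu(B^c);\cA_2]\ge\frac12\PP(\cA_2)-o(1)$. The bounds on $\PP(\cA_1)$ and $\PP(\cA_2)$ prove the lemma.
\end{proof}

If $\phi\ge0$ is a unit eigenvector for $\theta_0$ and $\chi$ is a fixed Lipschitz function, then on $\Omega_N$,
\begin{equation}\label{eq:ims}
\theta_0\|\chi\phi\|^2-\la\chi\phi,T(\chi\phi)\ra=\frac12\iint k_L(x,y)\phi(x)\phi(y)(\chi(x)-\chi(y))^2d\nu\,d\nu\le CL^2.
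\end{equation}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Suppose that the sequence is Gaussian. Then $\theta_0=s_N+o(L^2)$ in probability, with $s_N\to1$ deterministic. Apply \eqref{eq:ims} to a finite family of functions $\chi$ supported in small balls, with $\sum\chi^2=1$. Along a subsequence, one of these balls satisfies $\theta(B)\ge s_N-CL^2$ with probability bounded below. Since $L^2=O(N^{-1/2})$, Lemma \ref{lem:raise} shows that $\theta_0\ge\theta(B)\ge s_N+L^2$ with probability bounded below. This is a contradiction.
\end{proof}

\subsection{Localisation in low dimension}

\begin{proof}[End of the proof of Theorem \ref{thm:vec}]
Suppose that $NL^4\to0$, and fix $\delta>0$. Cover $X$ with finitely many balls of a small radius $r$, chosen so that $m(B(x,10r))<\delta^2/8$. With high probability, each concentric ball of radius $10r$ carries at most $\delta/2$ of the measure $\phi\nu$, by the Cauchy--Schwarz inequality. So if $\int\phi\,d\nu\ge\delta$, then two balls of the cover, with centres at distance at least $9r$, each carry at least some fixed $\delta'>0$. Fix such a pair of balls. Let $\cA\subset\Omega_N$ be the event that this happens for some unit principal eigenvector $\phi\ge0$. It suffices to prove that $\PP(\cA)\to0$.

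Let $B,B'$ be the concentric balls of radius $2r$, and let $B^*$ be a third ball of this radius, disjoint from both. On $\cA$, put $f=\chi\phi$, where $\chi$ is a cut-off equal to $1$ on the first ball of the pair and supported in the interior of $B$. Then $\delta'\le\int f\,d\nu\le\|f\|\le1$. Applying \eqref{eq:ims} here and in $B'$ gives
\begin{equation}\label{eq:tie}
|\theta(B)-\theta(B')|\le CL^2\qquad\text{on }\cA.
\end{equation}
Moreover, $Tf$ is supported in $B$, $\int Tf\,dm\ge\delta'$ and $\int(Tf)^2dm\le C_1$. Hence $m(Tf\ge\delta'/2)\ge c$.

Choose $\eps$ with $L^2\ll\eps\ll N^{-1/2}$; note that $\eps N\to\infty$. Fix $K$, and let $\omega_1,\dots,\omega_K$ be obtained by successive $\eps$-transfers from $B^*$ to $B$. Along this chain, $\theta(B)-\theta(B')$ is non-decreasing. Suppose that $\omega_j\in\cA$. Outside an event of probability $o(1)$, the next transfer puts at least $c\eps N$ points in $\{Tf\ge\delta'/2\}$. By \eqref{eq:add} and \eqref{eq:ims}, it then raises $\theta(B)$ by at least $c\eps\gg L^2$, so \eqref{eq:tie} fails for all later samples. Thus, with high probability, at most one $\omega_j$ belongs to $\cA$. Each does so with probability $\PP(\cA)+o(1)$, so $\limsup\PP(\cA)\le1/K$. Since $K$ is arbitrary, the proof is complete.
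\end{proof}

\section{Appendix: The threshold in high dimension}\label{sec:app}

\begin{proposition}
We have $b_n\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Write $q'$ for the conjugate exponent of $q$. The sharp Young inequality \cite{Bec} states that
\[\|f_1*\cdots*f_t\|_\infty\le\prod_{i=1}^t\big(q_i^{1/q_i}(q_i')^{-1/q_i'}\big)^{n/2}\|f_i\|_{q_i}\qquad\text{if }\sum_{i=1}^t\frac1{q_i'}=1.\]
Taking $q_i'=t$ gives $\|k^{*t}\|_\infty\le\min(1,(\mathrm e/t)^{n/2})$. So $\|g\|_q$ is bounded by an absolute constant for $q\ge4/3$ and $n\ge16$. The exponents $(4/3,4/3,2)$ then give $\|g*g*f\|_\infty\le C(0.88)^n\|f\|_2$.

Fix $s>0$, let $H(\rho)\le s$, and put $V=(\rho-1)_+$. Below, constants depend only on $s$. By \eqref{eq:V}, $\|g*V\|_\infty\le C$. For $\tau\ge2$, we have $\|V1_{V>\tau}\|_1\le C/\log\tau$ and $\|V1_{V\le\tau}\|_2\le C\sqrt\tau$. Splitting both factors $V$ at the level $\tau$,
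\[\|g*(V(g*V))\|_\infty\le\frac C{\log\tau}+C\tau^{3/2}(0.88)^n.\]
This is less than $1$ if we take $\tau$ large and then $n$ large. The Neumann series then provides a bounded solution $u\ge1$ of $u=1+g*(Vu)$. It satisfies $k*(\rho u)\le u$, so $\Theta(\rho)\le1$ by the Schur test. Hence $1/b_n\ge s$ for all large $n$.
\end{proof}

\end{document}
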